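\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title[A sharp bound for veering triangulations]{A sharp bound for veering triangulations of pseudo-Anosov mapping tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the veering triangulation of the mapping torus of a fully punctured pseudo-Anosov map with normalized dilatation $P$ has at most $P+P^{-1}-1$ tetrahedra, and we determine when equality holds. This improves the bound $P^2/2$ of Tsang.
\end{abstract}

\maketitle

\section{Introduction}
A theorem of Farb, Leininger and Margalit \cite{FLM} says that pseudo-Anosov maps of bounded normalized dilatation, once punctured at their singularities, have only finitely many mapping tori. Agol \cite{Agol} made this effective by constructing the veering triangulation of the punctured mapping torus and estimating its number $N$ of tetrahedra. For a map of $\Sigma_{g,n}$ whose dilatation satisfies $\lambda^{2g-2+2n/3}\le Q$, he stated the bound $N\le\frac12(Q^9-1)$. His proof applies an inequality of Ham and Song \cite{HS} to a matrix which need not be irreducible. Agol and Tsang \cite{AT} repaired it and obtained a bound of order $Q^{18}\log Q$. The best earlier bound we know of is due to Tsang \cite[Theorem 1.4]{Tsang}: for a fully punctured map of a surface $\Sigma$, with $P=\lambda^{|\chi(\Sigma)|}$, one has $N\le \frac12P^2$. This gives $N\le\frac12Q^6$.

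In this paper we find the optimal bound in terms of $P$. We prove in Theorem \ref{main} that
$$N\le P+P^{-1}-1 .$$
Equality is attained for every $N\ge2$, and only by the once-punctured torus maps described in Section \ref{example}. In Agol's normalization we obtain $N\le Q^3+Q^{-3}-1$. Along the way we show that the number of toggle tetrahedra is at most $\log_\gamma P$, where $\gamma$ is the golden ratio. The proofs use no computer calculation.

The method is to follow each cusp of a train track through the periodic folding sequence, recording the ratio of the two weights beside it. A fold increases two such ratios by reciprocal amounts, and in Section \ref{runs} we express $P^2$ as a product over the places where the folds at a cusp change color. The ideas of summing weights along paths in the branched surface, and of pairing up the terms, come from Tsang's proof, which uses one Eulerian circuit. We use all of the cusps at once. The main difficulty is a cusp which is mostly folded against its own translates, as can happen in the walls of \cite{AT}. In Section \ref{long} we show that the weights then form geometric progressions. The bound is assembled in Section \ref{dilatation}.

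\section{Definitions}
Let $\Sigma$ be a connected oriented punctured surface, and let $\varphi:\Sigma\to\Sigma$ be an orientation-preserving pseudo-Anosov map with dilatation $\lambda$. We assume that $\varphi$ is \emph{fully punctured}, meaning that its foliations are singular only at the punctures. Its \emph{normalized dilatation} is $P=\lambda^{|\chi(\Sigma)|}$. We use the train track terminology of \cite{Agol}. The following is the periodic splitting sequence of that paper, read backwards one split at a time.

\begin{theorem}\cite[Lemma 2.1, Theorem 3.5, Section 4]{Agol}
There is a sequence $(\tau_i,\mu_i)$, $i\in\mathbb Z$, of positively measured trivalent train tracks, each dual to an ideal triangulation of $\Sigma$ and obtained from the previous one by folding one small branch, such that $\varphi^{-1}$ carries $(\tau_i,\lambda\mu_i)$ to $(\tau_{i+N},\mu_{i+N})$. Every branch is created by a fold and removed by a later fold. The tetrahedra of the veering triangulation correspond to the $N$ folds of one period.
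\end{theorem}

Seen from the large half-branch at a switch, one small half-branch lies on the left and the other on the right. A small half-branch stays small, and on the same side, until its branch is folded. At that moment the branch lies on the same side at both of its ends. So we may color a branch \emph{red} or \emph{blue} according to this side, as in \cite{HRST}, and each switch has one small half-branch of each color. A fold has the color of the branch it removes. Let $n_r$ and $n_b$ be the numbers of red and blue folds in a period, so that $N=n_r+n_b$. Every statement below remains true with the colors exchanged.

A fold removes two switches, which we call \emph{partners}, and creates two switches, which we call \emph{siblings}. If we record the red and blue small weights at a switch as a pair, then a red fold acts on its two cusps by
\begin{equation}\label{fold}
(r,b),\ (r,b')\ \longmapsto\ (r+b',b),\ (r+b,b').
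\end{equation}
Each cusp keeps its blue branch, and its new red branch is the former large branch of the other switch. The two siblings share the new large branch.

We give a switch the color of the fold which removes it. This is also the color of its large branch, so siblings have the same color. A fold is a \emph{fan} if the switches it creates have its own color, and a \emph{toggle} otherwise (these are the non-hinge and hinge tetrahedra of \cite{FG}). A \emph{fan switch} is one removed by a fan.

For a switch $p$, let $\bar p$ be its partner and $p^+$ the next switch at the same cusp. Let $\sigma p$ be the first of $p^+,p^{++},\dots$ with the color of $p$. It exists because both weights at a cusp tend to infinity. Unless we say otherwise, folds and switches are taken modulo $\varphi$, so there are $2N$ switches.

\section{Runs}\label{runs}
The \emph{level} $y_p$ of a switch $p$ is the weight of its small branch of the color of $p$, divided by the weight of its other small branch. The \emph{increment} of $p$ is $x_p=y_p/y_{\bar p}$. Thus $x_px_{\bar p}=1$, and by \eqref{fold},
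$$y_{p^+}=y_p+x_p\ \text{ at a fan},\qquad y_{p^+}=(y_p+x_p)^{-1}\ \text{ at a toggle}.$$

A \emph{run} is a maximal string $R=(p_1,\dots,p_k)$ of switches of one color with $p_{i+1}=p_i^+$. We write $y_i,x_i$ for $y_{p_i},x_{p_i}$, and put
\begin{gather*}
s_R=y_1,\qquad Y_R=y_k,\qquad U_R=y_k+x_k,\\
\delta_R=Y_R-s_R=\sum_{i<k}x_i,\qquad \Delta_R=U_R-s_R=\sum_{i\le k}x_i .
\end{gather*}
The subscript is dropped when the run is clear. The run following $R$ begins at level $1/U_R$. Two runs end at each toggle, and the colors alternate along a cusp. So there is a number $t\ge1$ such that there are $t$ toggles and $2t$ runs of each color.

If two runs end at a toggle with last levels $y,y'$, then their values of $U_R$ are $U=y(1+1/y')$ and $U'=y'(1+1/y)$. It follows that
\begin{equation}\label{toggle}
\begin{gathered}
UU'=(1+y)(1+y'),\qquad 1+U=(1+y)(1+1/U'),\\
(1+U)(1+U')\ge\max\{(2+y)(2+y'),\,4(1+y)\}.
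\end{gathered}
\end{equation}

For a blue switch $q$, let $u_q=1/y_q$ be the ratio of its red weight to its blue weight. Define $G_r>0$ by $G_r^2=\prod_{R\text{ red}}(1+Y_R)$, and define $G_b$ likewise.

\begin{lemma}\label{product}
We have $P^2=\prod_{q\text{ blue}}(1+u_q)$ and $P=G_rG_b$. Moreover, $\prod_{R\text{ red}}U_R=G_r^2$ and $\prod_{R\text{ red}}s_R=G_b^{-2}$.
\end{lemma}
\begin{proof}
Each track has $2|\chi(\Sigma)|$ cusps, so the product of the blue weights at the cusps is multiplied by $P^2$ in one period. Red folds do not change it, and the fold removing a blue switch $q$ multiplies the blue weight at that cusp by $1+u_{\bar q}$. This proves the first formula. In the same way,
$$P^2=\prod_{p\text{ red}}(1+1/y_{\bar p})=\prod_{p\text{ red}}\frac{y_p+x_p}{y_p}=\prod_{R\text{ red}}\frac{U_R}{s_R}.$$
By \eqref{toggle}, $\prod_{R\text{ red}}U_R=G_r^2$, and similarly for blue. The numbers $s_R$ for red runs are the reciprocals of the numbers $U_S$ for blue runs.
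\end{proof}

\begin{cor}\label{golden}
Let $\gamma=(1+\sqrt5)/2$. Then $P\ge\gamma^{2t}$, with strict inequality if there is a fan.
\end{cor}
\begin{proof}
Put $g_r=G_r^{1/t}$ and $g_b=G_b^{1/t}$. By H\"older's inequality, $G_r^2\ge\prod_{R\text{ red}}(1+s_R)\ge(1+1/g_b)^{2t}$. So $g_r\ge1+1/g_b$, and likewise $g_b\ge1+1/g_r$. Hence $\sqrt{g_rg_b}\ge1+1/\sqrt{g_rg_b}$, that is, $\sqrt{g_rg_b}\ge\gamma$. A fan gives a run with $Y_R>s_R$.
\end{proof}

Given a red run $R=(p_1,\dots,p_k)$, we will need the blue switches
$$q_1=p_k^+,\qquad q_2=\bar q_1,\qquad q_3=\sigma q_1 .$$
We have $u_{q_1}=U$, and we put $V=u_{q_2}$. The fold at $q_1$ lowers the ratio of red to blue weight at its cusp from $U$ to $U/(1+V)$. So $u_{q_3}=U/(1+V)+\Delta_3$, where $\Delta_3$ is the value of $\Delta$ for the red run between $q_1$ and $q_3$, or $0$ if there is none. Therefore
\begin{equation}\label{three}
(1+V)(1+u_{q_3})\ge1+U+V+\Delta_3 .
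\end{equation}

A run \emph{crosses itself} if it contains a pair of partners.

\begin{lemma}\label{cross}
If $\bar p_i=p_j$ with $i<j$, then $j<k$ and $y_{j+1}\ge3$. If $t=1$ and $n_r\ge2$, then $G_r\ge2$.
\end{lemma}
\begin{proof}
Since $p_i$ is a fan switch, so is $p_j$. From $y_j\ge y_{i+1}=y_i(1+1/y_j)$ we get $y_{j+1}=y_j+y_j/y_i\ge y_j+1+1/y_j\ge3$. For the second claim, take a red fan, with increments $x$ and $1/x$. If its switches lie in one run, that run has $Y\ge3$. Otherwise $G_r^2\ge(1+x)(1+1/x)\ge4$.
\end{proof}

Let $\hat x_p=x_p$ for fan switches, and $\hat x_p=1$ for the others. The sum of $\hat x$ over a run $R$ is $1+\delta_R$.

\begin{lemma}\label{count}
Let $\V$ be a set of folds, $X$ the set of switches they remove, and $Z\subset X$ a subset with $|Z|\le|\V|$. For $0<\eps\le1$,
$$2|\V|\le\eps\sum_{p\in Z}x_p+\eps^{-1}\sum_{p\in X\setminus Z}x_p ,$$
and the same holds for $\hat x$.
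\end{lemma}
\begin{proof}
The product of the $2|\V|$ terms on the right is at least $1$. Apply the AM--GM inequality.
\end{proof}

\section{Long runs}\label{long}
Lemma \ref{count} does not apply to a run which contains more than half of the switches under consideration. We call a red run \emph{long} if its length $k$ exceeds $n_r$. Define $\psi p=\overline{\sigma\bar p}$, a permutation of the red switches conjugate to $\sigma$, and likewise of the blue switches.

\begin{lemma}\label{commute}
If $f,f'$ are siblings, then $\sigma\bar f$ and $\sigma\bar{f'}$ are partners, so that $\psi f=\sigma\bar{f'}$. Hence $\psi\sigma p=\sigma\psi p$ whenever $\sigma p$ and $\sigma\bar p$ are siblings, and in particular for every fan switch $p$.
\end{lemma}
\begin{proof}
Let $e$ be the common large branch of $f$ and $f'$. When $f$ is removed, that end of $e$ becomes a small half-branch at the cusp of $\bar f$. It stays there through folds of the other color, so $e$ is folded at $\sigma\bar f$. In the same way its other end is folded at $\sigma\bar{f'}$. For the last claim, take $f=\sigma p$ and $f'=\sigma\bar p$.
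\end{proof}

This argument takes place in the folding sequence itself, before dividing by $\varphi$.

\begin{lemma}\label{shift}
Let $R=(p_1,\dots,p_k)$ be a long red run. Then $R$ crosses itself and is not a cycle of $\sigma$. There is an integer $v$, with $w=|v|$ satisfying $1\le w\le n_r$, such that $\psi p_i=\sigma^vp_i$ for all $i$. There is $\kappa>0$ with $x_{i+w}=\kappa x_i$ whenever $i+w<k$. Moreover:
\begin{enumerate}
\item[(a)] if $v<0$, then $x_1+\dots+x_w<(\kappa-1)s$;
\item[(b)] if $v>0$, then $\kappa>y_w$ and $\bar p_w\notin R$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are only $2n_r$ red switches, so $R$ meets both $\bar R$ and $\psi R$. By Lemma \ref{commute}, $\psi p_i=\sigma^{i-1}\psi p_1$. So $\psi p_1$ lies in the $\sigma$-cycle containing $R$, and we may write $\psi p_1=\sigma^vp_1$ with $|v|\le n_r$. If $v=0$, then $\sigma$ fixes $\bar R$ pointwise. This is impossible, since $\bar R$ contains some $p_j$ with $j<k$. If $R$ were a cycle of $\sigma$, then $\psi R=R$, so $\sigma\bar R=\bar R$ and hence $\bar R=R$. But $\bar p_k\notin R$.

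Lift $R$ to the folding sequence. Its switches share one blue small branch, whose weight we scale to $1$. By \eqref{fold}, the red small weight at $\psi p_i$ is $y_i+1$. For those $i$ with $1\le i+v\le k$, the switches $\psi p_i$ are consecutive in a single translate of $R$, so they also share a blue small branch. Thus $y_{i+v}$ is a constant multiple of $y_i+1$. That is, for $1\le i\le k-w$,
$$y_{i+w}=\kappa y_i-1\quad\text{if }v<0,\qquad y_{i+w}=\kappa(y_i+1)\quad\text{if }v>0 .$$
Taking differences gives $x_{i+w}=\kappa x_i$, and taking $i=1$ gives (a).

For (b), let $f$ be the sibling of $p_1$. It begins another red run, and $sy_f<1$ by \eqref{toggle}. Lemma \ref{commute} gives $\sigma\bar f=\psi p_1=p_{w+1}$, so $\bar p_w=f\notin R$. Finally, $\kappa(1+s)=y_{w+1}=y_w(1+1/y_f)>y_w(1+s)$.
\end{proof}

The next estimate takes the place of Lemma \ref{count}. From now on we write $z=\eps+\eps^{-1}$.

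\begin{prop}\label{longcount}
Let $R$, $v$, $w$ be as in Lemma \ref{shift}. Let $\V$ be a set of at least $w$ folds, containing those which remove $p_1,\dots,p_{k-1}$ but not the one which removes $p_k$. Let $X$ be the set of switches they remove, and put $L=\sum_{p\in X\setminus R}\hat x_p$. For $0<\eps\le1$:
\begin{enumerate}
\item[(a)] if $v<0$, then $2|\V|\le\eps Y+\eps^{-1}L+\frac{27}{16}\eps^{-3}s$;
\item[(b)] if $v>0$, then $2|\V|\le\eps\delta_R+\eps^{-1}L+7(z-2)$.
\end{enumerate}
\end{prop}
\begin{proof}
Divide $p_1,\dots,p_{k-1}$ into \emph{bands} according to the residue of the index modulo $w$. The increments in a band form a geometric progression with ratio $\kappa$. Call the other $2|\V|-k+1$ switches of $X$ \emph{outer}. There are $\max(0,2w-k+1)$ bands of size one, which is at most the number of outer switches. Write $\kappa=e^{2h}$.

(a) Here $\kappa>1$. For a band of size $\alpha\ge2$ with first increment $x$, put $\nu=x/(\kappa-1)$. The increments of the band have sum $\nu\kappa^\alpha-\nu$ and geometric mean $\xi=2\nu\kappa^{\alpha/2}\sinh h$. Since $\alpha\sinh h\le2\sinh(\alpha h/2)\le\kappa^{\alpha/4}$, the weighted AM--GM inequality gives
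$$\alpha\xi\le2(\nu\kappa^\alpha)^{3/4}\nu^{1/4}\le\eps\nu\kappa^\alpha+\tfrac{27}{16}\eps^{-3}\nu .$$
Assign the number $\xi$ to each switch of such a band, $\eps x_p$ to a band of size one, and $\eps^{-1}\hat x_p$ to an outer switch. These $2|\V|$ numbers have product at least $1$, hence sum at least $2|\V|$. By Lemma \ref{shift}(a) we have $\sum\nu<s$, and $\delta_R+s=Y$. This proves (a).

(b) Regard each outer switch also as a band of size one. For $p\in X$, let $\alpha(p)$ be the size of its band, and let $a(p)\in\{0,\dots,\alpha(p)-1\}$ be its position in the band.

Since $\bar p_{i+w}=\sigma\bar p_i$, and $\bar p_i$ is a fan switch when $i<k$, the partners of a residue class in $R$ are consecutive switches of one run. This run is not $R$ for the residues of $w$ and of $k$. So when the run is $R$, these consecutive indices avoid both residues, and $\alpha$ and $a$ are constant on them. They are also constant on outer switches.

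Thus moving $p$ one step along its band, $p\mapsto\psi p$, multiplies $x_p$ by $\kappa$ and preserves $\alpha(\bar p)$ and $a(\bar p)$. Symmetrically, moving $\bar p$ along its band, $p\mapsto\sigma p$, divides $x_p$ by $\kappa$ and preserves $\alpha(p)$ and $a(p)$. The two moves commute by Lemma \ref{commute}. Hence $X$ is partitioned into \emph{arrays} $\{p_{ab}:0\le a<\alpha,\ 0\le b<\beta\}$, where $a(p_{ab})=a$, $a(\bar p_{ab})=b$, and $\hat x_{p_{ab}}$ is proportional to $\kappa^{a-b}$. As $R$ crosses itself, some $p_{00}$ and its partner both lie in $R$, with indices less than $w$. By Lemmas \ref{cross} and \ref{shift}(b), $\kappa>y_w\ge3$.

Put $\omega_p=\eps+7(z-2)/\kappa$ for $p_1,\dots,p_{w-1}$, put $\omega_p=\eps$ for $p_w,\dots,p_{k-1}$, and put $\omega_p=\eps^{-1}$ for outer switches. Since $x_1+\dots+x_{w-1}<y_w<\kappa$, it suffices to show that $\sum_X\omega_p\hat x_p\ge|X|$. On an array, $\omega$ depends only on $a$. Write
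$$[\alpha]=\sum_{a=0}^{\alpha-1}\kappa^{a-(\alpha-1)/2}\ge\alpha .$$
The mean of $\omega\hat x$ over an array is the geometric mean of $\hat x$ over it, multiplied by $\frac{[\beta]}{\beta}\cdot\frac1\alpha\sum_a\omega_a\kappa^{a-(\alpha-1)/2}$. Now $\prod_X\hat x_p=1$, and $p\mapsto\bar p$ permutes $X$. So by AM--GM it suffices to show that $\prod_X\phi_p\ge1$, where
$$\phi_p=\frac{[\alpha]}{\alpha^2}\sum_{a=0}^{\alpha-1}\omega_a\kappa^{a-(\alpha-1)/2}$$
is computed on the band of $p$.

We have $\phi_p=\eps^{-1}$ for outer switches, and $\phi_p\ge\eps$ always. The switches of $R$ which lie in a band of size one or in the band of $p_w$ are no more numerous than the outer switches. Indeed, either the band of $p_w$ has size one, or else $R$ has no bands of size one and we use that this band has outer partners.

It remains to check that $\phi_p\ge1$ on every other band. Such a band has $\alpha\ge2$. With $\ell=7\kappa^{-(\alpha+1)/2}$,
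$$\phi_p=\frac{[\alpha]}{\alpha^2}\big(\eps[\alpha]+\ell(z-2)\big)\ge\frac{2[\alpha]}{\alpha^2}\Big(\sqrt{\ell([\alpha]+\ell)}-\ell\Big).$$
The last expression is at least $1$ exactly when $4\ell[\alpha]([\alpha]^2-\alpha^2)\ge\alpha^4$. We have $\ell[\alpha]\ge7(\kappa^{-1}+\kappa^{-2})$ and
$$[\alpha]^2-\alpha^2=\sum_{0\le a,b<\alpha}2\sinh^2((a-b)h)\ge\frac{\alpha^2(\alpha^2-1)}3\sinh^2h\ge\frac{\alpha^4(\kappa-1)^2}{16\kappa}.$$
So we need $\frac74(1+\kappa^{-1})(1-\kappa^{-1})^2\ge1$, which holds for $\kappa\ge3$.
\end{proof}

We can now handle a dominant run of any length.

\begin{prop}\label{dominant}
Let $R$ be a run, and put
$$A=1+Y_R,\qquad B=\sum_{S\ne R}(1+\delta_S),\qquad \Pi=P^2/A,$$
where the sum is over runs of both colors. If $A\ge\max(4,N/2)$ and $\Pi\ge\max(2B-2,B+7)$, then $P\ge N+1$.
\end{prop}
\begin{proof}
Say $R$ is red. Note that $A+B\ge2N$ by Lemma \ref{count}, and that $\Pi\ge10$.

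Suppose first that $A\le N+1$. If $N\le6$, use $P^2\ge A(2N+7-A)$ on the interval $4\le A\le N+1$. If $N\ge7$, use $P^2\ge A(4N-2-2A)$ on $N/2\le A\le N+1$. Each bound is concave in $A$, and is at least $(N+1)^2$ at both endpoints.

So we may assume that $A>N+1$ and $\eps=P/A<1$. Then $2P=\eps A+\eps^{-1}\Pi$, and it suffices to find $E$ with
\begin{equation}\label{goal}
2N\le\eps A+\eps^{-1}(B+E),\qquad E+2\eps\le\Pi-B .
\end{equation}
If $k\le N$, then $E=0$ works, by Lemma \ref{count} for $\hat x$. Assume that $k>N$. Then $R$ is long, so it is not a cycle of $\sigma$, and $q_3\ne q_1$.

Suppose that $q_3\ne q_2$, and let $D$ be the sum of all the red increments. Each red run $S$ is followed by its own blue switch $q$, and $u_q\ge\Delta_S$. So Lemma \ref{product} and \eqref{three} give $P^2\ge(1+\Delta_R)(1+D)$. By Cauchy--Schwarz, $k^2\le\sum_ix_{p_i}\sum_ix_{\bar p_i}\le\Delta_RD$. Hence $P\ge k+1>N+1$.

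Suppose that $q_3=q_2$. Then $(1+V)^2\ge A$ by \eqref{three}. Apply Proposition \ref{longcount} to all folds except the toggle ending $R$, and add the inequality $2\le\eps+\eps^{-1}$ for that toggle. If $v>0$, we get \eqref{goal} with $E=7(1-\eps)^2$, since $E+2\eps\le7$. If $v<0$, we get the first part of \eqref{goal} with $E=\frac{27}{16}sA/\Pi$. We claim that $\Pi^2\ge9sA$. Given this,
$$E+2\eps\le\tfrac3{16}\Pi+2\le\tfrac12\Pi-1\le\Pi-B,$$
as required.

To prove the claim, let $q_0$ be the blue switch with $q_0^+=p_1$. Then $\sigma q_0=q_1$, so $q_0\ne q_1$, and $s=u_{q_0}/(1+u_{\bar q_0})$. If $q_0=q_2$, then $sA<V<\Pi$, and the claim follows. Otherwise, let $q'$ be the sibling of $q_1$, and put $U'=u_{q'}$. If $q'$ were $q_2$, then Lemma \ref{commute} would give $\sigma q_2=\bar q_3=q_1$, that is, $q_0=q_2$. So $q'\ne q_1,q_2$. By Lemma \ref{product} and \eqref{toggle},
$$\Pi\ge(1+V)\frac{(1+U')^2}{U'},$$
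with an additional factor $1+u_{q_0}$ on the right if $q_0\ne q'$. Since $(1+U')^4/U'^2\ge\max(16,9U')$ and $u_{q_0}>s$, the claim follows in both cases.
\end{proof}

\section{Example}\label{example}
A pseudo-Anosov map of the once-punctured torus is conjugate, up to sign, to a positive word in the matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ which uses both. Its veering triangulation is the one of Floyd and Hatcher \cite{FH}, as noted in \cite[Section 5]{Agol}. There is one fold for each letter, and the letter determines the color. The maps with $N$ folds, exactly one of which has some given color, are therefore the conjugates of $\pm M_N^{\pm1}$, where
$$M_N=\begin{pmatrix}1&1\\0&1\end{pmatrix}^{N-1}\begin{pmatrix}1&0\\1&1\end{pmatrix}=\begin{pmatrix}N&N-1\\1&1\end{pmatrix}.$$
Here $P=\lambda$, so $P+P^{-1}=N+1$.

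\section{Dilatation bounds}\label{dilatation}
We consider separately the cases $t\ge2$ and $t=1$.

\begin{prop}\label{many}
If $t\ge2$, then $N<P+P^{-1}-1$.
\end{prop}
\begin{proof}
Since $\gamma^4+\gamma^{-4}=7$, Corollary \ref{golden} settles the case $N\le6$. Suppose that $N\ge7$ and $P<N+1$. Then $N+1\ge4t$, by the same corollary when $t\ge3$. So the number $F=N-2t$ of fans is at least $3$. The sum $H=\sum_S\delta_S$ over all runs is at least $2F$.

For a red toggle $T$, let $\Phi_T$ be the product of $1+Y_S$ over the four runs which end or begin at $T$. Then $P^2=\prod_T\Phi_T$. Use the notation of \eqref{toggle} for the two red runs, and let $\delta,\delta'$ belong to the blue runs which follow them. Then
\begin{align}
\Phi_T&=(1+U+U\delta)(1+U'+U'\delta')\notag\\
&\ge(1+U)(1+U')+(1+y)(1+y')(\delta+\delta'+\delta\delta').\label{Phi}
\end{align}
By \eqref{toggle}, this is at least $4(1+\frac y2)(1+\frac{y'}2)(1+\frac\delta4)(1+\frac{\delta'}4)$. Multiply over $T$, and take the geometric mean with the inequality obtained by exchanging the colors. We get
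$$P^2\ge4^t\prod_S\big(1+\delta_S/\sqrt8\big).$$
If every $\delta_S\le H/2$, then the second elementary symmetric function of the $\delta_S$ is at least $H^2/4$. Expanding the product gives $P\ge2^t(1+F/\sqrt8)\ge2t+\sqrt2F>N+1$, a contradiction.

So some run $R$, say red, has $\delta_R>H/2$. In the notation of Proposition \ref{dominant}, $A>1+F\ge(N+1)/2\ge4$. Let $T$ be the toggle ending $R$. Let $\Theta_1$ be the sum of $\delta_S$ over the other three runs at $T$, and let $\Theta_2$ be the sum over all remaining runs, so that $B=4t-1+\Theta_1+\Theta_2$. By \eqref{Phi} and \eqref{toggle},
$$\Phi_T/A\ge\max(4,2+\Theta_1)\ge3+\tfrac12\Theta_1,\qquad\prod_{T'\ne T}\Phi_{T'}\ge4(t-1)+\Theta_2 .$$
Hence $\Pi\ge16$ and $\Pi\ge12(t-1)+2\Theta_1+2\Theta_2\ge2B-2$. It follows that $\Pi-B\ge\frac12\Pi-1\ge7$. Proposition \ref{dominant} now gives $P\ge N+1$, a contradiction.
\end{proof}

When $t=1$, there are two red runs $R,R'$, followed by blue runs $S_1,S_2$ respectively. We use primes for the quantities belonging to $R'$, and subscripts $1,2$ for $Y$ and $\delta$ of the blue runs. Call a color \emph{balanced} if one of its two runs is no longer than the other and has at least as large a value of $\Delta$.

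\begin{lemma}\label{balanced}
If $t=1$ and both colors are balanced, then $n_rn_b\le P+P^{-1}-2$.
\end{lemma}
\begin{proof}
Say $\Delta\ge\Delta'$ and $k\le n_r$. By Lemma \ref{count} with $\eps=\sqrt{\Delta'/\Delta}$, and Lemma \ref{product},
\begin{equation}\label{sharp}
n_r\le\sqrt{(U-s)(U'-s')}\le\sqrt{UU'}-\sqrt{ss'}=G_r-G_b^{-1}.
\end{equation}
Likewise $n_b\le G_b-G_r^{-1}$. Multiply these inequalities.
\end{proof}

\begin{prop}\label{two}
If $t=1$ and some color is not balanced, then $N<P+P^{-1}-1$.
\end{prop}
\begin{proof}
If $S_1$ is followed by $R$, then each run is a cycle of $\sigma$. By Lemma \ref{shift} none is long, so both colors are balanced. Hence the runs occur in the cyclic order $R,S_1,R',S_2$.

\smallskip
\noindent\emph{Case 1: one color has a single fold.} Say $n_b=1$. Blue is balanced, so we may assume that $R$ is long and $\Delta>\Delta'$. We have
$$P^2=(1+U)(1+U'),\qquad s=\frac{U'}{1+U},\qquad s'=\frac U{1+U'} .$$
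Therefore $U>U'$. Put $\eps=\sqrt{(1+U')/(1+U)}<1$, and note that $s<\eps^2$.

The switches $\sigma p_k$ and $\sigma\bar p_k$ are siblings, so by Lemma \ref{commute}, $\psi$ and $\sigma$ commute on all red switches. As $\sigma$ permutes these in one cycle, $\psi=\sigma^v$ on all of them. Since $\psi$ is conjugate to $\sigma$, the integer $v$ is prime to $2n_r$. Also $n_r\ge2$, so $w\le n_r-1$. We claim that
\begin{equation}\label{seven}
2n_r\le\eps\Delta+\eps^{-1}\Delta'+7(z-2).
\end{equation}
If $v>0$, apply Proposition \ref{longcount}(b) to the red fans, and add $2\le\eps x_k+\eps^{-1}x_k^{-1}$.

If $v<0$, then $p_1=\sigma\bar p_k$ gives $\bar p_1=\psi p_k=p_j$, where $j=k-w$. Put $x=x_j=y_j/s>1$. Apply Lemma \ref{count} to the red folds other than the one removing $p_1$ and $p_j$, with $Z=\{p_{j+1},\dots,p_k\}$. Using $y_j-s<\eps^2(x-1)$, we get
\begin{align*}
2n_r-2&\le\eps\big(\Delta-x-(y_j-s)\big)+\eps^{-1}\big(\Delta'+(y_j-s)-x^{-1}\big)\\
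&\le\eps\Delta+\eps^{-1}\Delta'-\big(\eps^3x+(\eps x)^{-1}+\eps-\eps^3\big)\\
&\le\eps\Delta+\eps^{-1}\Delta'-3\eps+\eps^3 .
\end{align*}
Since $2-3\eps+\eps^3=(1-\eps)^2(2+\eps)\le3(z-2)$, this proves \eqref{seven}.

Now $1+U=P/\eps$ and $1+U'=\eps P$. Also $(1+s)(1+U)$ and $(1+s')(1+U')$ both equal $1+U+U'=Pz-1$. Hence $\eps\Delta+\eps^{-1}\Delta'=2P-(z-P^{-1})(z^2-2)$, and \eqref{seven} becomes
$$2n_r\le2(P+P^{-1}-2)-(z-2)\Big(z^2+2z-5-\frac{z+2}P\Big).$$
The last product is positive, because $z>2$ and $P>2$. Since $N=n_r+1$, this completes Case 1.

\smallskip
In the remaining cases $n_r,n_b\ge2$. Choose the names and colors so that $Y=Y_R$ is the largest of the four last levels.

\smallskip
\noindent\emph{Case 2: $S_1$ crosses itself.} Then $Y\ge Y_1\ge3$. So in Proposition \ref{dominant} we have $A\ge4$ and $4A\ge A+B\ge2N$. Let $\eta=1/U'$ be the first level of $S_2$. Then $Y'\eta=Y/(1+Y)\ge\frac34$, so
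$$W=(1+Y')(1+Y_2)\ge\tfrac74+Y'+\eta+\delta_2>2 .$$
Therefore
$$\Pi=(1+Y_1)W\ge4W+2(Y_1-3)\ge1+4Y'+4\eta+4\delta_2+2Y_1,$$
while $B\le3+Y'+Y_1+\delta_2$. It follows that $\Pi-B\ge1+3Y'+4\eta\ge7$ and $\Pi-2B\ge2Y'+4\eta-5>-2$. Proposition \ref{dominant} gives $P\ge N+1$.

\smallskip
\noindent\emph{Case 3: $S_1$ does not cross itself.} Then $q_1,q_2,q_3$ are distinct. Indeed, either $q_3\in S_1$ and $q_2\in S_2$, or else $S_1=(q_1)$, and $q_3,q_2$ are the first and last of the $2n_b-1\ge3$ switches of $S_2$.

There is a fan, so $Y\ge1$. Also $U\ge Y+1$ and $U\ge U'$, so every blue switch has $1/Y\le u_q\le U$. We have
\begin{equation}\label{log}
1+u_q\le(1+U)\log(1+u_q).
\end{equation}
By concavity it suffices to check this at $u_q=U\ge2$, where it is clear, and at $u_q=1/Y$, where it follows from $\log(1+1/Y)\ge2/(2Y+1)$.

By Lemma \ref{product}, $P^2=(1+U)(1+U+V)e^{2d}$, where
$$2d=\log\frac{1+u_{q_3}}{1+U/(1+V)}+\sum_{q\ne q_1,q_2,q_3}\log(1+u_q)$$
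and the sum is over blue switches. Every term is nonnegative. We also have $2N\le\Delta+\Delta'+2n_b$. Let $q'$ be the first switch of $S_2$, so that $u_{q'}=U'$.

Suppose that $q'\ne q_2$. Then $2d(1+U)\ge\Delta'+2n_b-3$. This is \eqref{log} if $q'\ne q_3$. If $q'=q_3$, we use in addition that the first term of $2d$ is $\log\frac{1+U'}{1+s'}\ge\Delta'/(1+U)$. Hence
$$N\le1+(1+U)(\tfrac12+d)\le1+Pe^{-d}(\tfrac12+d)\le1+e^{-1/2}P .$$

Suppose that $q'=q_2$. Then $V=U'$, and $1+U+U'=\theta(1+U)$ with $1\le\theta\le2$. By \eqref{log}, $2d(1+U)\ge2n_b-3$. By Lemmas \ref{product} and \ref{cross}, $\frac12(s+s')\ge G_b^{-1}=G_r/P\ge2/P$. Hence
$$N\le1+P\theta^{-1/2}e^{-d}\Big(\frac\theta2+d\Big)-\frac2P\le1+P\theta^{-1/2}e^{\theta/2-1}-\frac2P\le1+\frac P{\sqrt2}-\frac2P .$$

Since $N\ge4$, either bound forces $P>4.7$. In that range, both $1+e^{-1/2}P$ and $1+P/\sqrt2-2/P$ are less than $P+P^{-1}-1$.
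\end{proof}

\begin{theorem}\label{main}
Let $\varphi$ be a fully punctured orientation-preserving pseudo-Anosov map with normalized dilatation $P$. The number $N$ of tetrahedra in the veering triangulation of its mapping torus satisfies
$$N\le P+P^{-1}-1 .$$
Equality holds if and only if $\varphi$ is a map of the once-punctured torus conjugate to one of $\pm M_N^{\pm1}$.
\end{theorem}
\begin{proof}
By Propositions \ref{many} and \ref{two}, the inequality is strict unless $t=1$ and both colors are balanced. In that case Lemma \ref{balanced} gives $N\le n_rn_b+1\le P+P^{-1}-1$. The maps $\pm M_N^{\pm1}$ give equality by Section \ref{example}.

Conversely, suppose that equality holds. Then one color has a single fold, say $n_b=1$, and equality holds in \eqref{sharp} for both colors. For blue, this says that the ratio $U_S/s_S$ is the same for $S_1$ and $S_2$, that is, $1+U'=1+U$. So $s=s'$ and $\Delta=\Delta'=n_r$. The $2n_r$ red increments then sum to $2n_r$, so they all equal $1$, as do the two blue increments. Thus partners have equal levels, and the $i$th switch of $R$ is the partner of the $i$th switch of $R'$. Hence any siblings $f,f'$ are partners modulo $\varphi$.

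They are in fact partners in the folding sequence. The large branches at $f$, $f'$ and $\bar f$ have equal weights, whereas a nontrivial power of $\varphi$ rescales weights. So there are two cusps which are always folded with each other. An end of a branch can pass between two cusps only in a fold involving both, and every branch is eventually folded. So no branch joins these two cusps to another one. The track is connected, so it has just two switches, and $\Sigma$ is a once-punctured torus. Section \ref{example} identifies $\varphi$.
\end{proof}

We return to the setting of \cite[Theorem 6.2]{Agol}.

\begin{cor}\label{Q}
Let $\varphi$ be an orientation-preserving pseudo-Anosov map of $\Sigma_{g,n}$, $\chi(\Sigma_{g,n})<0$, with $\lambda^{2g-2+2n/3}\le Q$. Then the mapping torus of $\varphi$, punctured along the singular orbits, has a veering triangulation with at most $Q^3+Q^{-3}-1$ tetrahedra.
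\end{cor}
\begin{proof}
Let $\Sigma^\circ$ be the surface punctured at the singularities. The tracks $\tau_i$ have $3|\chi(\Sigma^\circ)|$ branches, and this number is at most $18g-18+6n$ by \cite[Lemma 6.1]{Agol}. So $P\le Q^3$.
\end{proof}

For example, Hironaka and Kin \cite{HK} showed that the least dilatation on the closed surface of genus $g\ge2$ satisfies $\lambda^{g-1}\le2+\sqrt3$. So the punctured mapping torus of a minimizer has a veering triangulation with at most $2701$ tetrahedra. The corresponding figure in \cite{Agol} is $10^{10}$, and Tsang's theorem gives about $3.7\times10^6$.

\section{Conclusion}
Theorem \ref{main} shortens the search for small normalized dilatations. To classify the fully punctured maps with $P\le\gamma^4$, Tsang reduced the one-cusped case to veering triangulations with at most $16$ tetrahedra \cite[Theorem 1.5]{Tsang}. We now know that $6$ suffice, for any number of cusps. The existing census up to $16$ tetrahedra in fact contains the triangulation of every fully punctured map with $P<\gamma^6\approx17.94$.

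Two questions remain open. First, although Theorem \ref{main} is sharp, we have not shown that Corollary \ref{Q} is. The maps $M_N$ have $N=Q^{3/2}+Q^{-3/2}-1$, so the optimal exponent of $Q$ lies between $3/2$ and $3$. It would be interesting to determine it.

Secondly, does the inequality $n_rn_b\le P+P^{-1}-2$ hold for every fully punctured map? We have proved it only under the hypotheses of Lemma \ref{balanced}. It would imply the bound of Theorem \ref{main}, and the once-punctured torus maps with two toggles show that it would be sharp for every pair $(n_r,n_b)$.

\end{document}
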